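\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Energy Eigenvalues of Kemmer--Bhabha Equations of Arbitrary Spin for a Homogeneous Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find algebraically the energies, in a constant magnetic field, of the Kemmer equation for any number of fermions, that is, of every Bhabha equation. The spectrum is real only for the Dirac and Duffin--Kemmer equations. In every other irreducible representation and every nonzero field, all sufficiently high Landau levels contain complex energies. In a weak field the first such level has index of order $(m^2/eB)^3$. For spin 3/2 we obtain the sharp onset $eB\,p_\perp=m^3$ and the growth rate. For the totally symmetric representations, no anomalous magnetic moment makes the spectrum real.
\end{abstract}

\maketitle

\section{INTRODUCTION}

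The matrices of the Duffin--Kemmer equation \cite{Duffin,Kemmer} are sums of two commuting sets of Dirac matrices. Sums of $N$ such sets give the equations of Luba\'nski and Bhabha \cite{Bhabha}, one for each irreducible representation of $so(5)$. They describe multiplets of masses and spins, with arbitrarily high spin. Krajcik and Nieto showed that, although their metric is indefinite, they all remain causal under minimal coupling \cite{KN}.

The motion of a spin-1 particle in a homogeneous magnetic field is well understood \cite{TY,KLG,Mathews,Kisel}. Havare and Sogut \cite{HS} treated it by writing the two-fermion wave function in oscillator states. Tsai \cite{Tsai} had earlier given a multispinor method applicable to any spin and examined spin 1 in detail. Complex energies are known for the Rarita--Schwinger equation in strong fields \cite{RS}, and for the minimally coupled spin-2 tensor equation even in weak fields \cite{spin2}. The causal Fisk--Tait equation has none \cite{FT}. For second-order equations of any spin, reality depends on the gyromagnetic ratio; see \cite{Siahaan} and its references. To our knowledge, it has not been determined which Bhabha equations have a real spectrum.

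Here we extend the oscillator method of \cite{HS} to all of these equations and settle that question. The main step is an exact similarity transformation, after which the energy and the Landau index enter only through two parameters. We begin with spin 1/2 to fix the method, and then obtain the spectrum for arbitrary spin. Next we prove that the low levels are real and that, beyond spin 1, the high levels are not. We then treat spin 3/2 and the anomalous magnetic moment. The comparison with earlier formulas is made in the conclusions.

We set $\hbar=c=1$, use the metric $(+,-,-,-)$, and take
\begin{equation}
A^0=0,\qquad \vec A=(0,Bx,0),\qquad b=eB>0 .
\end{equation}
The case $eB<0$ follows by a rotation.

\section{ENERGY SPECTRUM OF A SPIN-1/2 PARTICLE}

We call a complex number $E$ an energy if the wave equation has a nonzero solution
\begin{equation}
\Psi=e^{-iEx^0+ip_yy+ipz}\,\psi(x)
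\end{equation}
with $p_y,p$ real and $\psi$ square integrable. Since $[\pi_x,\pi_y]=ib$, the operator $a=(\pi_x+i\pi_y)/\sqrt{2b}$ satisfies $[a,a^\dagger]=1$. With two sets of Pauli matrices we choose
\begin{equation}
\gamma^0=\sigma_3\otimes\tau_3,\qquad \gamma^{1,2}=i\sigma_{1,2}\otimes\tau_3,\qquad \gamma^3=iI\otimes\tau_1 .
\end{equation}

The boost generator $G=\gamma^0\gamma^3/2$ commutes with $\gamma^1$ and $\gamma^2$. If $\epsilon^2=E^2-p^2\neq0$ and $e^\zeta=(E+p)/\epsilon$, with $\zeta$ possibly complex, then
\begin{equation}
E\gamma^0-p\gamma^3=e^{\zeta G}\,\epsilon\gamma^0\,e^{-\zeta G}. \label{boost}
\end{equation}
Hence $\gamma^\mu\pi_\mu$ is similar to
\begin{equation}
\left[\epsilon\sigma_3-i\sqrt{2b}\,(\sigma_+a^\dagger+\sigma_-a)\right]\otimes\tau_3,
\qquad \sigma_\pm=\tfrac12(\sigma_1\pm i\sigma_2).
\end{equation}
This operator conserves $\tau_3$ and $n=a^\dagger a+(1-\sigma_3)/2$, and its square is $\epsilon^2-2bn$. For a Dirac particle of mass $m$ we recover $E^2=m^2+p^2+2bn$.

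\section{ENERGY SPECTRUM OF A PARTICLE OF ARBITRARY SPIN}

For $N$ fermions the equation is
\begin{equation}
(\Gamma^\mu\pi_\mu-\chi)\Psi=0,\qquad \Gamma^\mu=\frac12\sum_{i=1}^N\gamma^\mu_{(i)},\qquad \chi>0. \label{eq}
\end{equation}
For $N=2$ it is the equation of \cite{HS}, with $M=2\chi$.

The $\Gamma^\mu$ generate the complexified algebra $so(5)$. We restrict Eq.~(\ref{eq}) to a nontrivial irreducible representation of highest weight $(s,s')$. Here $s\ge s'\ge0$ are both integers or both half-odd, and $s$ is the largest eigenvalue of $\Gamma^0$. Every such representation occurs for some $N$. The Dirac equation is $(\frac12,\frac12)$, and the Duffin--Kemmer equations are $(1,0)$ and $(1,1)$. Totally symmetric wave functions form $(s,s)$ with $s=N/2$. Their lightest state has spin $s$ and mass $m=\chi/s$.

Define two commuting angular momenta and their combinations,
\begin{equation}
\vec L=\frac14\sum_i\left[\vec\sigma\otimes(1+\tau_3)\right]_{(i)},\quad
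\vec R=\frac14\sum_i\left[\vec\sigma\otimes(1-\tau_3)\right]_{(i)},\quad
\vec J=\vec L+\vec R,\quad \vec K=\vec L-\vec R .
\end{equation}
Then $\Gamma^0=K_3$ and $\Gamma^{1,2}=iK_{1,2}$. By the branching rule from $so(5)$ to $so(4)$ \cite{GT}, the representation splits into sectors $(j,k)$ in which $\vec L$ has spin $j$ and $\vec R$ has spin $k$. The sectors that occur, once each, are those with
\begin{equation}
s'\le j+k\le s,\qquad |j-k|\le s',\qquad s-j-k\in\mathbb Z. \label{branch}
\end{equation}

Equation (\ref{boost}) holds for $\Gamma^\mu$ with $G$ summed over the fermions. Writing $K_\pm=K_1\pm iK_2$, and likewise for the other vectors, we find that $\Gamma^\mu\pi_\mu$ is similar to
\begin{equation}
\epsilon K_3-i\sqrt{b/2}\,(K_+a^\dagger+K_-a). \label{TC}
\end{equation}
This is an operator of Tavis--Cummings type \cite{TCref} with imaginary coupling. It preserves each sector.

Both the original operator and the boost commute with
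\begin{equation}
n=a^\dagger a+s-J_3=0,1,2,\dots
\end{equation}
We call the eigenspaces of $n$ Landau levels. At fixed $p_y$ and $p$ they are finite dimensional and span the whole space. Thus $E$ is an energy exactly when the determinant of Eq.~(\ref{eq}) vanishes on one level. This determinant is a polynomial in $E$ and $p$, so its reduction to a function of $\epsilon$ extends by continuity to $\epsilon=0$.

In the sector $(j,k)$, level $n$ has the basis $|u,v\rangle\otimes f_r$. Here $u,v$ are the eigenvalues of $L_3,R_3$, and $f_r$ is the oscillator state with $r=n-s+u+v\ge0$. We normalize these states by $-i\sqrt{b/2}\,af_r=f_{r-1}$, so that $-i\sqrt{b/2}\,a^\dagger f_{r-1}=-\frac12brf_r$. The operator (\ref{TC}) is then the restriction to $u+v\ge s-n$ of the matrix
\begin{align}
H&=\epsilon K_3+K_--\frac b2(n-s+J_3)K_+ \label{H}\\
&=\epsilon K_3+K_--\frac{q^2}4K_+-\frac b4\{J_3,K_+\},\qquad q^2=b(2n+1-2s). \nonumber
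\end{align}
For large $n$, $q$ is the transverse momentum $p_\perp$. The span of the omitted states $u+v<s-n$ is invariant under $H$, because the coefficient of the step from $r=-1$ to $r=0$ vanishes. The restricted determinant therefore divides $\det(\chi-H)$.

We now conjugate $H$ by $e^{-\epsilon J_+/2}$. For $\vec V=\vec J$ or $\vec K$ this gives
\[
V_+\to V_+,\qquad V_3\to V_3+\frac\epsilon2V_+,\qquad V_-\to V_--\epsilon V_3-\frac{\epsilon^2}4V_+ .
\]
The term in $K_3$ cancels, and $H$ becomes
\begin{equation}
\widetilde H=K_-+wK_++cJ_+K_+-\frac b4\{J_3,K_+\},\qquad
w=\frac{\epsilon^2-q^2}4,\quad c=-\frac{b\epsilon}4. \label{Ht}
\end{equation}
We put $D(w,c,b,\chi)=\det(\chi-\widetilde H)$ and have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{The energies in level $n$ are $E=\pm\sqrt{p^2+\epsilon^2}$, where $\epsilon$ runs over the roots of the principal minors of $\chi-H$ on the states $u+v\ge s-n$, in the sectors (\ref{branch}). Each minor divides the corresponding $D$, and equals it when $n\ge2s$.}\medskip

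We shall use three properties of the real polynomial $D$.

(i) As a polynomial in $\epsilon$, its degree is the number of pairs with $u\ne v$. Indeed, in Eq.~(\ref{H}) the term $\epsilon K_3$ is diagonal with entries $\epsilon(u-v)$, and the other terms change $u-v$ by $\pm1$.

(ii) With its four arguments regarded as independent, $D$ is homogeneous:
\begin{equation}
D(\Lambda^2w,\Lambda^3c,\Lambda^2b,\Lambda\chi)=\Lambda^{(2j+1)(2k+1)}D(w,c,b,\chi). \label{hom}
\end{equation}
This follows by conjugating with $\Lambda^{J_3}$.

(iii) At fixed $w,c,\chi$, it is even in $b$. Transposition followed by reversal of the standard basis fixes $L_\pm,R_\pm$ and changes the sign of $J_3$.

\medskip
In a sector $(j,0)$, choose a basis in which the nonzero entries of $L_-$ are 1. Those of $L_+$ are then $g_i=i(2j+1-i)$. Expansion of the determinant gives $D=D_{2j+1}$, where $D_{-1}=0$, $D_0=1$, $D_1=\chi$ and
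\begin{equation}
D_{i+1}=\chi D_i-g_i\Big[w-\frac b4(2i-1-2j)\Big]D_{i-1}-c\,g_ig_{i-1}D_{i-2}. \label{rec}
\end{equation}

For $s\le1$ the sectors are $(0,0)$, which has no energies, and
\begin{align}
(\tfrac12,0):&\quad D=\chi^2-w, & \epsilon&=\pm\sqrt{4\chi^2+q^2},\nonumber\\
(\tfrac12,\tfrac12):&\quad D=\chi^2(\chi^2-4w), & \epsilon&=\pm\sqrt{\chi^2+q^2},\label{low}\\
(1,0):&\quad D=\chi^3-4w\chi-4c, & \epsilon&=\frac b{2\chi}\pm\sqrt{\chi^2+q^2+\frac{b^2}{4\chi^2}},\nonumber
\end{align}
together with those obtained by exchanging $j$ and $k$, which reverses $\epsilon$. Here $q^2\ge0$ except when $s=1$ and $n=0$. In that level the restricted matrix is real diagonal apart from the factor $\epsilon$, and its roots are $\epsilon=\pm\chi$. So all energies are real for $s\le1$.

\section{ENERGY SPECTRUM AT LOW LANDAU LEVELS}

Since $J_+K_+=L_+^2-R_+^2$, setting $b=0$ at fixed $c$ separates the matrix (\ref{Ht}):
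\begin{equation}
\widetilde H\big|_{b=0}=h_j-h_k,\qquad h_j=L_-+wL_++cL_+^2,\quad h_k=R_-+wR_++cR_+^2. \label{sep}
\end{equation}
The matrix $h_j$ is the one that occurs in the quasi-exactly solvable quartic oscillator of Bender and Boettcher \cite{BB}. Its level crossings and threefold symmetry were studied by Shapiro and Tater \cite{ST}.

We need its eigenvalues to second order in $c$. At $w=1$ we have $h_j=2L_1+cU$ with $U=(L_1+iL_2)^2$. In this section and the next, $u$ and $v$ label the eigenvalues of $L_1$ and $R_1$. With $C_j=j(j+1)$ and $\rho_u=C_j-u(u+1)$,
\[
U_{uu}=\frac{3u^2-C_j}2,\qquad U_{u,u+1}U_{u+1,u}=-\frac{(2u+1)^2\rho_u}4,\qquad
U_{u,u+2}U_{u+2,u}=\frac{\rho_u\rho_{u+1}}{16}.
\]
The second-order coefficient of the eigenvalue is
\[
\frac{(2u+1)^2\rho_u-(2u-1)^2\rho_{u-1}}8+\frac{\rho_{u-2}\rho_{u-1}-\rho_u\rho_{u+1}}{64}.
\]
Simplifying and restoring $w>0$ by scaling, we obtain
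\begin{equation}
\mu^{(j)}_u=2u\sqrt w+\frac{3u^2-C_j}{2w}\,c+\frac{u(18C_j-5-34u^2)}{16w^{5/2}}\,c^2+O(c^3). \label{mu}
\end{equation}

At $b=c=0$ and $w>0$, the matrix $\widetilde H$ is diagonalizable with eigenvalues $2t\sqrt w$, where $t=u-v$. The term proportional to $b$ does not contribute at first order. To see this we scale to $w=1$ and write
\[
\{J_3,K_+\}=\{J_3,K_1\}+i\{L_2,L_3\}-i\{R_2,R_3\}+2i(L_2R_3-L_3R_2).
\]
The first term changes $t$ by $\pm1$, and the next two change it by $\pm2$. The last commutes with $J_1$ and shifts both $u$ and $v$, so it also changes $t$ by $\pm2$.

The term proportional to $c$, projected on a fixed $t$, is diagonal with entries $c\,\alpha_{uv}/2w$, where
\begin{equation}
\alpha_{uv}=3(u^2-v^2)-C_j+C_k=3t(u+v)-C_j+C_k .
\end{equation}
For $t\neq0$ these entries are distinct.

Now put $\chi=1$ and suppose that $(n+1)b^3\le C_1$, where $C_1$ is a small constant. For each $t>0$ choose a closed interval $I_t\subset(0,\infty)$ around $1/4t^2$, with the intervals disjoint. For $w\in I_t$ set $\epsilon=\pm\sqrt{q^2+4w}$, with either fixed sign.

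We have $q^2\ge-2sb$ and $b^2|q^2|\le(2s+2)C_1$. For small $C_1$, therefore, $\epsilon$ is real and bounded away from zero, $c$ is small and nonzero, and $b/c$ is bounded, all uniformly. Perturbation theory of a semisimple eigenvalue with simple first-order splitting (\cite{Kato}, Ch.~II, \S2.3) gives the eigenvalues of $\widetilde H$ near $2t\sqrt w$ as
\begin{equation}
\lambda_{uv}=2t\sqrt w+\frac{c\,\alpha_{uv}}{2w}+O(c^2), \label{lam}
\end{equation}
uniformly on $I_t$. They lie one each in disjoint discs centred on the real axis, and the characteristic polynomial is real. Hence they are real, distinct and continuous in $w$.

Each function $\lambda_{uv}-1$ changes sign on $I_t$. This gives a real root of $D$ for every pair $u>v$ and each sign of $\epsilon$, and these roots are distinct. By property (i) they are all the roots. Solving $\lambda_{uv}=1$ to first order and restoring $\chi$, we reach the following.

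\medskip\noindent\textbf{Result 2.} \emph{For each representation there is $C_1>0$ such that all energies of level $n$ are real whenever $n+1\le C_1(\chi^2/b)^3$. The roots of $D$ then satisfy}
\begin{equation}
\epsilon^2=q^2+\frac{\chi^2}{(u-v)^2}+\frac{b\epsilon}{\chi}\,\alpha_{uv}+O\!\left(\frac{b^2\epsilon^2}{\chi^4}\right),\qquad u>v. \label{zeeman}
\end{equation}

\section{ENERGY SPECTRUM AT HIGH LANDAU LEVELS}

Let $s\ge3/2$. By Eq.~(\ref{branch}), whatever $s'$ is, the representation contains the sector
\begin{equation}
j=k=\frac s2\quad(s\text{ integer}),\qquad j=k+\frac12=\frac s2+\frac14\quad(s\text{ half-odd}).
\end{equation}
We work in this sector and put $d=2k+1$. Then $d\ge3$ in the first case and $d\ge2$ in the second.

When $j=k$, the exchange of $\vec L$ and $\vec R$ anticommutes with $\widetilde H$. Thus $\widetilde H$ maps the symmetric and antisymmetric subspaces into each other. Their dimensions differ by $d$, so $\chi^d$ divides $D$. We put $\widehat D=D/\chi^d$ in this case, and $\widehat D=D$ in the other.

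In both cases $\widehat D$ is homogeneous in the sense of Eq.~(\ref{hom}). Its weight $\omega$ is $d(d-1)$ or $d(d+1)$, and so is even. By Eq.~(\ref{sep}),
\begin{equation}
F(w,c)\equiv\widehat D(w,c,0,0)=\prod_{u\ne v}\big(\mu^{(j)}_u-\mu^{(k)}_v\big).
\end{equation}
This polynomial contains only monomials $w^\beta c^\gamma$ with $2\beta+3\gamma=\omega$, and $F(1,0)\neq0$. Hence
\begin{equation}
F(w,c)=F(1,0)\left(w^{\omega/2}+\Sigma\,c^2w^{\omega/2-3}+\cdots\right). \label{F}
\end{equation}

We show that $\Sigma\ne0$. Since $F$ has no term linear in $c$, the number $\Sigma$ is the coefficient of $c^2$ in $\log[F(1,c)/F(1,0)]$. With $\delta=C_j-C_k$, Eq.~(\ref{mu}) gives
\begin{equation}
32\Sigma=\sum_{u\ne v}\left[9(C_j+C_k)-5-43(u^2+v^2)-52uv+15\delta\,\frac{u+v}{u-v}-\frac{\delta^2}{(u-v)^2}\right]. \label{Sigma}
\end{equation}
We evaluate this with $\sum u=0$ and $\sum u^2=(2j+1)C_j/3$.

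For $j=k$ we have $\delta=0$ and $C_j=(d^2-1)/4$, and the sum is
\begin{equation}
\Sigma=-\frac{d(d-1)(d-2)(8d+3)}{96}<0\qquad(d\ge3).
\end{equation}

For $j=k+\frac12$ all $d(d+1)$ pairs occur, and $\delta=(2d+1)/4$. The terms of Eq.~(\ref{Sigma}) without $\delta$ add up to $-d(d+1)(8d^2+8d+11)/3$. At fixed $t=u-v>0$, the label $v$ runs from $-k$ to $j-t$, so the mean of $u+v$ is $\frac12$. For $t<0$ the mean is $-\frac12$. Since $|t|\ge\frac12$, it follows that $\sum(u+v)/(u-v)\le d(d+1)$. Dropping the last, negative, term we get
\begin{equation}
32\Sigma<-\frac{d(d+1)(32d^2-58d-1)}{12}<0\qquad(d\ge2).
\end{equation}

By Eq.~(\ref{F}), the polynomial $F(w,-\frac14)$ is therefore a power of $w$ times a nonconstant polynomial in $w^3$ with nonzero constant term. It has a nonzero root, and its roots are invariant under $w\to e^{2\pi i/3}w$. Consequently it has a nonreal root $\eta_0$.

We return to the exact equation, with $n\ge2s$, and put
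\[
\Lambda=(bq)^{1/3},\qquad \theta=\frac b{\Lambda^2}=(2n+1-2s)^{-1/3},\qquad \epsilon=q(1+2\theta^2\eta).
\]
Homogeneity gives the identity
\begin{equation}
\Lambda^{-\omega}\widehat D=\widehat D\!\left(\eta+\theta^2\eta^2,\ -\frac{1+2\theta^2\eta}4,\ \theta,\ \sqrt{\frac{\theta\chi^2}b}\right). \label{scale}
\end{equation}
As $\theta(1+\chi^2/b)\to0$, the right side tends to $F(\eta,-\frac14)$ uniformly on compact sets of $\eta$. By Rouch\'e's theorem it has a zero in any prescribed disc about $\eta_0$, once $\theta(1+\chi^2/b)$ is small enough.

The corresponding $\epsilon$ has positive real part and nonzero imaginary part. Then $p^2+\epsilon^2$ is not real for any real $p$. Together with Eq.~(\ref{low}), this proves our main result.

\medskip\noindent\textbf{Result 3.} \emph{For any $B\ne0$, the Bhabha equation $(s,s')$ has only real energies if and only if $s\le1$. If $s\ge3/2$, there is a constant $C_2$, depending only on the representation, such that every level}
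\begin{equation}
n\ge C_2\left(1+\chi^2/b\right)^3
\end{equation}
\emph{contains nonreal energies for every $p$. As $n\to\infty$ at fixed $b$, one such branch is}
\begin{equation}
\epsilon=q+\big(2\eta_0+o(1)\big)\left(b^2/q\right)^{1/3},\qquad \operatorname{Im}\eta_0\ne0 .
\end{equation}
\medskip

Let $n_*$ be the first level with a nonreal energy. For $s\ge3/2$, Results 2 and 3 show that in weak fields $n_*$ lies between two positive constant multiples of $(\chi^2/b)^3$.

\section{ENERGY SPECTRUM OF A MASSIVE SPIN-3/2 PARTICLE}

The symmetric three-fermion equation has 20 components. Its sectors are $(\frac32,0)$, $(1,\frac12)$ and their exchanges. For the first, Eq.~(\ref{rec}) gives
\[
D=\chi^4-10w\chi^2+9w^2-\tfrac94b^2-24c\chi .
\]

For the second, let $P(\mu)=\mu^3-4w\mu-4c$. By Eq.~(\ref{sep}), $D=P(\chi+\sqrt w)P(\chi-\sqrt w)$ at $b=0$. Properties (ii) and (iii) allow only the further terms $b^2\chi^2$ and $b^2w$. Their coefficients are fixed by the root $\epsilon=2\chi$ of level $n=0$, where $w=\chi^2+b/2$ and $c=-b\chi/2$. We find
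\[
D=(\chi^3-\chi w-4c)^2-9w(\chi^2-w)^2+\tfrac94b^2(w-\chi^2).
\]

Put $m=2\chi/3$, $q^2=2b(n-1)$, $X=\epsilon^2-q^2$ and $Z=9m^2-X$. The exact energy equations for $n\ge3$ are then
\begin{align}
(X-m^2)(X-9m^2)+16bm\epsilon-4b^2&=0, \label{quartic}\\
(3mZ+8b\epsilon)^2-9XZ^2-36b^2Z&=0. \label{sextic}
\end{align}

Let $b\to0$ with $\xi=bq/m^3>0$ fixed, and write $\epsilon=\pm\sqrt{q^2+X}$. Then $b\epsilon\to\pm\xi m^3$ uniformly for bounded $X$. Equation (\ref{quartic}) becomes
\begin{equation}
(X-5m^2)^2=16m^4(1\mp\xi). \label{limit}
\end{equation}
Its roots are real and simple for $\xi<1$. For $\xi>1$ and the upper sign they are nonreal.

The roots of the limit of Eq.~(\ref{sextic}) are $X=\kappa^2$, where
\[
f(\kappa)\equiv(9m^2-\kappa^2)(m+\kappa)=\mp\tfrac83\xi m^3 .
\]
Since $f(0)=9m^3$ and $f(-2m)=-5m^3$, this cubic has three distinct real roots for $0<\xi\le1$. Their squares are distinct too, because $f(\kappa)=f(-\kappa)$ with $\kappa\ne0$ forces $f(\kappa)=0$.

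Simple real roots stay real under small real perturbations. Thus, for $\xi$ in any compact subset of $(0,1)$ and $b$ small, all four roots of Eq.~(\ref{quartic}) and all six of Eq.~(\ref{sextic}) are real. Result 2 covers the levels with $\xi$ near zero. For $\xi>1$ the nonreal roots of Eq.~(\ref{limit}) persist, and $\operatorname{Im}\epsilon\sim\operatorname{Im}X/2q$.

\medskip\noindent\textbf{Result 4.} \emph{For the 20-component equation, as $eB/m^2\to0$,}
\begin{equation}
n_*\sim\frac12\left(\frac{m^2}{eB}\right)^3,
\end{equation}
\emph{so that complex energies begin at $eB\,p_\perp=m^3$. For fixed $\xi>1$ the complex pair of Eq.~(\ref{quartic}) has}
\begin{equation}
|\operatorname{Im}\epsilon|\sim\frac{2eB}m\,\frac{\sqrt{\xi-1}}\xi .
\end{equation}
\medskip

This rate is largest at $\xi=2$, where it equals the cyclotron frequency $eB/m$.

\section{ENERGY SPECTRUM WITH AN ANOMALOUS MAGNETIC MOMENT}

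A Pauli term proportional to $F_{\mu\nu}[\Gamma^\mu,\Gamma^\nu]$ adds $\lambda J_3$, with $\lambda$ real, to the operator in Eq.~(\ref{eq}). Take the symmetric representation $(s,s)$ with $s\ge3/2$, and $p=0$. In its sector $(s,0)$ we have $\vec J=\vec K$, so the Pauli term only replaces $\epsilon$ by $\epsilon+\lambda$. It is therefore enough to find a nonreal root in this particular sector at $\lambda=0$.

By Eq.~(\ref{rec}), every monomial $\chi^\alpha w^\beta c^\gamma$ with $\alpha+2\beta+3\gamma=2s+1$ occurs in $D$ with a nonzero coefficient, since all contributions to it have the sign $(-1)^{\beta+\gamma}$. There are three cases.

First let $2s+1=6$ or $2s+1\ge8$. Then $2\beta+3\gamma=2s+1$ has at least two solutions in nonnegative integers. So $D(w,-\frac14,0,0)$ has a nonzero root, and by the threefold symmetry a nonreal one. The argument of Eq.~(\ref{scale}) applies with $D$ in place of $\widehat D$.

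Next let $2s+1=3\gamma+1$ with $\gamma=1$ or $2$. Fix $b$ and $\chi$, put $w=\eta\sqrt q$ and $\epsilon=\pm\sqrt{q^2+4w}$, and let $q\to\infty$. Then $c\sim\mp bq/4$. The monomials $w^2c^{\gamma-1}$ and $\chi c^\gamma$ are of order $q^\gamma$, and all others are of lower order. The limiting equation is $\eta^2=\pm A\chi b$, with $A$ real and nonzero. For one of the two signs its roots are nonreal, and they persist for large $n$.

Finally let $s=2$, and put $\chi=1$. At level $n=1$ the sector $(s,0)$ has two states, and for any $s$ its equation is
\begin{equation}
(1-s\epsilon)\big(1-(s-1)\epsilon\big)+bs=0 .
\end{equation}
The discriminant is $1-4bs^2(s-1)$. For $s=2$ this settles $b>1/16$.

For $b\le1/16$ choose $n$ with $\frac12\le bq\le\frac34$. This is possible because $b^2q^2$ increases in steps of $2b^3$, and such an $n$ exceeds $2s$. With $X=\epsilon^2-q^2$ and $Y=b\epsilon$, Eq.~(\ref{rec}) gives
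\begin{equation}
D=4X^2-(5+12Y)X+1-18b^2+21Y .
\end{equation}
A root $\epsilon\ge0$ would require $0<X<(5+12Y)/4$. Since $X=(Y^2-b^2q^2)/b^2$, the first inequality gives $Y>\frac12$. If $Y\ge1$, then $X\ge112Y^2$, which violates the second. For $\frac12<Y<1$ the discriminant in $X$, namely $144Y^2-216Y+9+288b^2$, is negative. So there is no root $\epsilon\ge0$.

As a quartic in $-\epsilon$, the polynomial $D$ has coefficients of signs $+,+,-,-,+$. By Descartes' rule it has at most two negative roots. Hence at least two roots are nonreal.

\medskip\noindent\textbf{Result 5.} \emph{For every $s\ge3/2$, every $B\ne0$ and every real Pauli coupling, the totally symmetric equation of spin $s$ has nonreal energies.}

\section{CONCLUSIONS}

A boost, an expansion in oscillator states and one similarity transformation give the magnetic spectrum of every Bhabha equation. Only the Dirac and Duffin--Kemmer equations have a real spectrum. In the other cases the nonreal energies occur in conjugate pairs and for all $p_y$ and $p$. Their superpositions give square integrable solutions that grow exponentially in time. The causality proved in \cite{KN} thus does not imply stability, however weak the field. The order of the threshold has been found for all representations, but its constant only for the symmetric spin-3/2 equation.

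For spin 1, put $\chi=M/2$ in Eq.~(\ref{low}) and shift the level index by two. The sector $(\frac12,\frac12)$ then gives the first family of energies of \cite{HS}. The sectors $(1,0)$ and $(0,1)$ give their second family at $p=0$. For $p\neq0$ that family must be corrected to
\begin{equation}
E^2=p^2+\left(\sqrt{\chi^2+q^2+\frac{b^2}{4\chi^2}}\pm\frac b{2\chi}\right)^2,
\end{equation}
because boost invariance allows only the combination $E^2-p^2$. This form is known and agrees with \cite{Kisel}.

The nonrelativistic limit follows from Eq.~(\ref{zeeman}). The lightest states of $(s,s)$ have $u=j$ and $v=-k$, so $\alpha_{uv}=(2s-1)m_s$ with $m_s=j-k$. For fixed $n\ge2s$ and $r=n-s+m_s$, we obtain to first order in $p^2$ and $b$
\begin{equation}
E=m+\frac{p^2}{2m}+\frac{eB}{2m}\left(2r+1-\frac{m_s}s\right).
\end{equation}
The magnetic moment is therefore $e/2m$ for every spin, which is Belinfante's value $g=1/s$ \cite{Belinfante}.

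\end{document}
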